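# Picard's theorem and a sharp Landau estimate for circle packings of unbounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circle packing on the sphere, possibly overlapping and branched, can be viewed as a discrete meromorphic function on its underlying triangulation. We prove Picard's theorem and Ahlfors' five islands theorem for all packings of all parabolic triangulations, with no bound on vertex degrees or branching orders. We also determine the quantitative form of Picard's theorem for finite packings. If three given points are omitted, then the radius of a disc is at most a constant times the square root of its radius in the maximal packing. The exponent $1/2$ is optimal, whereas the classical theorem of Landau corresponds to the exponent $1$. The exponent $1$ is restored as soon as four points not on a common circle are omitted. Our extremal examples also show that Koebe's one-quarter theorem has no analogue for circle packings with a constant independent of the degrees.

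## 1. Introduction

A non-constant meromorphic function on the plane omits at most two values. This theorem of Picard has a quantitative form, going back to Landau: if a meromorphic function on the unit disc omits three given values, then its spherical derivative at the origin is bounded by a constant. Ahlfors [1] explained both facts by an isoperimetric inequality for covering surfaces, which also yields his five islands theorem.

Circle packings have served as discrete analytic functions since Rodin and Sullivan [12] proved Thurston's conjecture that they approximate Riemann maps; see the monograph [13]. The discrete theory includes a uniformization theorem [3, 8, 9], Schwarz lemmas [4, 6, 11] and, as a consequence, Liouville's theorem. The role of the plane is played by the parabolic triangulations. The Doyle spirals [2] are discrete exponentials and omit two values.

Less is known about value distribution. The closest earlier result is due to Callahan and Rodin [5]. They showed that immersed hexagonal packings form regularly exhaustible surfaces in the sense of Ahlfors, and thus satisfy Picard's theorem. For bounded degree, the ring lemma of [12] gives access to quasiconformal methods. Without a degree bound, neighboring radii need not be comparable. To our knowledge it has remained open whether Picard's theorem holds in this generality, and what becomes of Landau's estimate.

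In this article, we answer both questions. In Section 3 we show that Picard's theorem and the five islands theorem hold on every parabolic triangulation. The proof runs Ahlfors' length–area argument on the vertices, in the spirit of the discrete extremal length used by He and Schramm [9].

Our main result is the sharp form of Landau's estimate in Section 4. Let $r$ be the spherical radius of a disc in a finite packing which omits a closed set $E$ with at least three points. Let $\rho$ be the radius of the corresponding disc in the maximal packing, placed at the origin. The quotient $r/\rho$ is the discrete spherical derivative. We prove that
$$r\le C(E)\,\rho^{1/2}.$$
The exponent is optimal exactly when $E$ is a proper subset of a circle. For all other $E$ we have $r\le C(E)\,\rho$. In particular, three omitted values never bound the discrete derivative, while four values not on a common circle always do.

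## 2. Definitions and basic properties

We equip $\widehat{\mathbb C}$ with the spherical metric of curvature $1$. Discs are round, and closed unless stated otherwise. Let $K$ be an oriented, locally finite simplicial triangulation of the plane or of a closed disc.

**Definition 2.1.** A *packing* for $K$ is a family $P=(B_v)$ of discs in $\widehat{\mathbb C}$, indexed by the vertices, such that $B_u\cap B_v$ is a single *contact point* for every edge $[u,v]$. We denote the spherical radius of $B_v$ by $r_v\in(0,\pi)$.

For a positively oriented face $[u,v,w]$, the complement of $B_u\cup B_v\cup B_w$ consists of two circular triangles. The *interstice* of the face is the closure of the one whose positively oriented boundary runs along $B_u,B_v,B_w$ in this order.

The *range* of $P$ is the union of all discs and interstices, and $P$ *omits* the points outside its range. We call $P$ *planar* if it omits $\infty$, and *univalent* if all discs and interstices have disjoint interiors.

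At an interior vertex $v$, the adjacent sides of interstices wind $n_v\ge1$ times around $B_v$. No bound on $n_v$ is assumed. To every interstice we attach the three sectors which join its sides to the spherical centers of the discs. Gluing these pieces along their radii, according to $K$, gives a Riemann surface $\mathcal R$ homeomorphic to $K$. It comes with a holomorphic map $F:\mathcal R\to\widehat{\mathbb C}$ into the range of $P$. This map has local degree $n_v$ at the center belonging to $v$ and is unbranched elsewhere.

We compare $P$ with a univalent *reference packing* $(D_v)$ in $\mathbb C$. We fix an interior vertex $o$ and normalize so that $D_o=\{|z|\le\rho\}$. There are two cases.

* If $K$ is finite, we use its *maximal packing*. By the Koebe–Andreev–Thurston theorem, there is a univalent packing in the closed unit disc whose boundary discs touch the unit circle, and it is unique up to automorphisms of the disc [13]. Thus $\rho=\rho(K,o)$ depends only on $K$ and $o$. The gaps between consecutive boundary discs and the unit circle are treated as additional interstices of the reference packing.
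* If $K$ triangulates the plane, then it has a univalent packing which is locally finite in its range, and this range is either $\mathbb C$ or the open unit disc. Exactly one of these possibilities occurs [8, 9]. In the first case $K$ is called *parabolic*, and we use this packing.

Let $C_t=\{|z|=t\}$. We call $t>\rho$ *admissible* if $C_t$ contains no contact point and is tangent to no $D_v$. For finite $K$ we also require $t<1$.

**Lemma 2.2.** *For admissible $t$, the vertices whose discs $D_v$ meet $C_t$ form a simple cycle $Z_t$. It bounds a subcomplex $K_t$ whose interior vertices are those with $D_v\subset\{|z|<t\}$. If $t<t'$ are admissible, then $K_t\subset K_{t'}$.*

*Proof.* Every disc meets $C_t$ in at most one arc. Let $v_1,\dots,v_k$ be the distinct vertices belonging to these arcs, in cyclic order. We have $k\ge2$, because the union of an interstice and an adjacent disc other than $D_o$ is simply connected and misses $0$. Between two consecutive arcs, $C_t$ runs through one interstice and cuts off a corner. So $[v_i,v_{i+1}]$ is an edge.

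Push each connecting arc into its corner, and then replace the path in each disc by two radii. This deforms $C_t$ into the polygon through the centers of $D_{v_1},\dots,D_{v_k}$. The deformation avoids the centers of all other discs and the contact points of all other edges. Such a point is therefore enclosed by the polygon if and only if it is enclosed by $C_t$. In particular $0$ is enclosed, so $k\ge3$. This proves the first two claims.

Let $e$ be an edge of $Z_t$ with contact point $\zeta$. If $|\zeta|<t'$, then $e$ lies on $Z_{t'}$ or is enclosed by it. If $|\zeta|>t'$, then $C_{t'}$ separates $\zeta$ from the arc of $C_t$ which cuts off the corner at $\zeta$. Hence $C_{t'}$ also cuts off this corner, and $e$ lies on $Z_{t'}$. ∎

The next lemma is our version of the length–area principle. It allows some discs to be left out, and it improves when these discs cover most of the annulus
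$$A_T=\{T\le|z|\le2T\}.$$
Here we assume $T>\rho$, and $2T<1$ if $K$ is finite.

**Lemma 2.3.** *Let $X$ be a set of vertices, and let $\mu T^2$ be the area of $A_T\setminus\bigcup_{u\in X}D_u$, so that $0<\mu\le3\pi$. Given numbers $x_v\ge0$, put $\delta(t)=\sum_{v\in Z_t\setminus X}x_v$.*

(a) *There is an admissible $t\in[T,2T]$ with $\delta(t)^2\le12\sum_{D_v\cap A_T\neq\emptyset}x_v^2$.*

(b) *Suppose that $\kappa>0$ and $\sum_{v\in K_t\setminus X}x_v^2\le\kappa\,\delta(t)$ for all admissible $t\in[T,2T]$. Then $\delta(t)\le6\kappa\mu$ for one of these $t$.*

*Proof.* Let $J_v=\{|z|:z\in D_v\}\cap[T,2T]$, and let $m_v$ be the length of this interval. In the following sums, $v\notin X$ and $m_v>0$. The set $D_v\cap A_T$ contains a disc of diameter $m_v$. Comparing areas, we get
$$\sum m_v^2\le\tfrac4\pi\,\mu T^2\le12T^2 .$$
Since $\int_T^{2T}\delta\,dt=\sum x_vm_v$, part (a) follows from the Cauchy–Schwarz inequality.

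For (b), put
$$a(t)=\sum x_v^2\,\frac{|J_v\cap[T,t]|}{m_v},\qquad b(t)=\sum_{v\in Z_t}m_v .$$
For almost all $t$ we have $a\le\kappa\delta$ and $\delta^2\le a'b$. Moreover, $\int_T^{2T}b\,dt=\sum m_v^2$. Let $\delta_0$ be the infimum of $\delta$ over the admissible $t\in[T,2T]$. We may assume $\delta_0>0$. Then $2\delta\ge\delta_0+a/\kappa$, and hence
$$T\le2\int_T^{2T}\frac{\sqrt{a'b}}{\delta_0+a/\kappa}\,dt\le2\Bigl(\frac{\kappa}{\delta_0}\Bigr)^{1/2}\Bigl(\frac4\pi\,\mu T^2\Bigr)^{1/2}.$$
Thus $\delta_0\le16\kappa\mu/\pi<6\kappa\mu$. ∎

We also need a Schwarz–Pick lemma in which the reference discs may cross the boundary of the hyperbolic plane. It is a variant of the results in [4, 6, 8]. We include a proof by the usual maximum principle. Hyperbolic metrics have curvature $-1$.

**Lemma 2.4.** *Let $t$ be admissible, and suppose that the range of $P|_{K_t}$ lies in an open disc $U$. Then the hyperbolic radius of $B_o$ in $U$ is at most $2\operatorname{artanh}(\rho/t)$.*

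*Proof.* We first derive a formula for the angles. Consider a disc of hyperbolic radius $a$ centered at the origin of the unit disc. Its Euclidean radius is $\tau=\tanh(a/2)$. The map $z\mapsto\tau/\bar z$ sends two mutually tangent neighbors to discs of radii $y_1,y_2$ which touch the unit circle from inside. By the law of cosines, the angle $\alpha$ subtended at the origin by the side of the interstice satisfies
$$\sin^2(\alpha/2)=g_1g_2,\qquad g_i=\frac{y_i}{1-y_i}.$$
If a neighbor has hyperbolic radius $b$, then $2y=1-\tau/\tanh(a/2+b)$, and so
$$g=\frac{\sinh b}{\sinh(a+b)}=\frac1{\cosh a\,(1+\coth b/\coth a)}.\tag{1}$$
If it is not contained in the open unit disc, then $2y\ge1-\tau$. In that case $g$ is at least the right hand side of (1) with $\coth b$ replaced by $1$.

For $v\in K_t$, let $k'_v>1$ be the hyperbolic cotangent of the radius of $B_v$ in $U$. For interior vertices define $k_v$ in the same way from $D_v\subset\{|z|<t\}$, and put $k_v=1$ on $Z_t$. We have to show that $k_o\le k'_o$.

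Otherwise $k_v/k'_v$ has a maximum greater than $1$, and it is attained at an interior vertex $v$. There the hyperbolic radius of $B_v$ exceeds that of $D_v$, and $k'_w/k'_v\ge k_w/k_v$ for all neighbors $w$. Normalize both packings at $v$ as above. By (1), every factor $g$ is strictly smaller for $P$ than for the reference packing.

The angles of $P$ are less than $\pi$, since its discs and interstices lie in the unit disc. Hence each of them is strictly smaller than the corresponding reference angle. Summing around $v$ gives $2\pi n_v<2\pi$, a contradiction. ∎

## 3. Value distribution on parabolic triangulations

An *island* over a Jordan domain $G$ is a relatively compact component of $F^{-1}(G)$. It is *simple* if $F$ maps it onto $G$ with degree one. Throughout this section, $G_1,\dots,G_q$ with $q\ge3$ are Jordan domains with analytic boundaries and disjoint closures. Our aim is the following theorem, which will be deduced from Lemma 3.2.

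**Theorem 3.1.** *Let $P$ be any packing for a parabolic triangulation.*

(i) *$P$ omits at most two points.*

(ii) *If $q=5$, there is a simple island over one of the $G_j$.*

(iii) *More generally, if all islands over $G_j$ have degree at least $\nu_j\in[1,\infty]$, then $\sum_j(1-1/\nu_j)\le2$.*

A non-parabolic triangulation of the plane has a packing in the unit disc. So property (i) characterizes parabolicity.

We use the two covering theorems of Ahlfors [1]; see also [7, Chapter 5]. Let $\Omega$ be a compact simply connected covering surface of the sphere with piecewise analytic boundary. Let $4\pi S$ be its area and $L$ the length of its boundary. Then there is a constant $h$, depending only on the $G_j$, such that
$$\text{the degrees of the islands of }\Omega\text{ over each }G_j\text{ sum to at most }S+hL,\tag{2}$$
$$\Omega\text{ has at least }(q-2)S-hL\text{ islands over }G_1,\dots,G_q\text{ in total.}\tag{3}$$

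We apply these statements to the part of $\mathcal R$ which belongs to $K_t$, and write $S(t)$ and $L(t)$ accordingly. Its boundary consists of two radii of each $B_v$ with $v\in Z_t$. Hence
$$L(t)=2\delta(t),\qquad\text{where }\delta(t)=\sum_{v\in Z_t}r_v .$$
For every interior vertex of $K_t$, the surface contains a covering of $B_v$, and this disc has area $4\pi\sin^2(r_v/2)\ge4r_v^2/\pi$. Therefore
$$\sum_{v\in K_t}r_v^2\le\pi^2S(t)+\pi\delta(t).\tag{4}$$

**Lemma 3.2.** *If $K$ is parabolic, then $L(t)/S(t)\to0$ along a sequence of admissible $t\to\infty$.*

*Proof.* Otherwise (4) gives a constant $\kappa$ such that
$$\sum_{v\in K_t}r_v^2\le\kappa\,\delta(t)\tag{5}$$
for all large admissible $t$. Apply Lemma 2.3(b) with $X=\emptyset$ and $x_v=r_v$. It shows that the left hand side of (5) is at most $18\pi\kappa^2$ for arbitrarily large $t$. Thus $\sum_vr_v^2<\infty$.

Each $D_v$ misses $A_T$ once $T$ is large. So Lemma 2.3(a) gives a sequence $t\to\infty$ with $\delta(t)\to0$. This contradicts (5), whose left hand side is at least $r_o^2$. ∎

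*Proof of Theorem 3.1.* Under the assumption of (iii), the estimates (2) and (3) give
$$(q-2)S(t)-hL(t)\le\bigl(S(t)+hL(t)\bigr)\sum_j1/\nu_j .$$
Divide by $S(t)$ and use Lemma 3.2 to obtain (iii). Taking $q=5$ and $\nu_j=2$ proves (ii). There is no island over a domain which contains an omitted point, so taking $q=3$ and $\nu_j=\infty$ proves (i). ∎

## 4. A sharp Landau estimate for finite packings

From now on $K$ is finite, $o$ is an interior vertex and $\rho=\rho(K,o)$.

**Theorem 4.1.** *Let $E\subset\widehat{\mathbb C}$ be a closed set with at least three points. There are constants $C,c>0$, depending only on $E$, with the following properties.*

(i) *Every packing which omits $E$ satisfies $r_o\le C\sqrt\rho$.*

(ii) *If $E$ is not a proper subset of a circle, then every such packing satisfies $r_o\le C\rho$.*

(iii) *If $E$ is a proper subset of a circle, then there are univalent packings omitting $E$ with $\rho$ arbitrarily small and $r_o\ge c\sqrt\rho$.*

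The plan is as follows. We first surround $o$ by a cycle which is short in $P$, apart from at most two discs. If these two discs leave enough room on the sphere, Lemma 2.4 gives the linear bound. Otherwise we use the narrow gap between the corresponding reference discs to confine the rest of the packing to a thin strip.

### 4.1. A cycle with at most two large discs

Fix three points of $E$, and let $10\eta$ be the smallest distance between them.

**Lemma 4.2.** *There is $t_*>0$, depending only on these points, such that the following holds. If $P$ omits them and $\rho<t_*$, then there are an admissible $t_0\ge t_*$ and a set $X\subset Z_{t_0}$ with $|X|\le2$ such that*
$$\sum_{v\in Z_{t_0}\setminus X}r_v\le\eta,$$
*and $D_u$ has radius at least $t_0$ for each $u\in X$.*

*Proof.* There are no islands over small discs about the three points, so (3) gives $S(t)\le hL(t)$. By (4), inequality (5) holds for all admissible $t$ with $\kappa=2\pi^2h+\pi$. Lemma 2.3(b) with $T=1/4$ then shows that
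$$\sum_{D_v\cap\{|z|\le1/4\}\ne\emptyset}r_v^2\le M:=18\pi\kappa^2 .\tag{6}$$

Choose an integer $N>112M/\eta^2+1$. Put $T_j=32^{-j}$ and $t_*=T_N$, and consider the annuli $A^j=A_{T_j}$ for $1\le j\le N$.

A disc $D_v$ which meets $A^j$ and $A^{j-1}$ contains a disc with a radial diameter from modulus $2T_j$ to modulus $32T_j$. It therefore covers an arc of $C_{8T_j}$ of angle at least $2\arccos(8/17)>2\pi/3$. So there are at most two such discs. Consequently, at most four discs meet both $A^j$ and another of the annuli.

Call $j$ *bad* if one of the following holds:

* the discs which meet $A^j$ and no other annulus satisfy $\sum r_v^2>\eta^2/48$;
* $A^j$ is the outermost annulus met by some $D_v$ with $r_v\ge\eta/8$.

By (6), at most $(48+64)M/\eta^2$ indices are bad. Fix an index $j\ge2$ which is not bad.

Apply Lemma 2.3(a) with $x_v=r_v$ for the discs which meet only $A^j$, and $x_v=0$ otherwise. We get an admissible $t_0\in[T_j,2T_j]$ such that these discs contribute at most $\eta/2$ to $\sum_{Z_{t_0}}r_v$.

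Let $X$ consist of the $u\in Z_{t_0}$ with $r_u\ge\eta/8$. Their discs $D_u$ meet $A^{j-1}$. So $|X|\le2$, and these discs have radius at least $15T_j\ge t_0$. At most four vertices of $Z_{t_0}$ remain, and each of them contributes less than $\eta/8$. ∎

Since $r_o<\pi$, it suffices to prove (i) and (ii) for $\rho<t_*/2$. We fix $t_0$ and $X$ as in the lemma.

The discs $B_v$ with $v\in Z_{t_0}\setminus X$, together with the contact points of the edges of $Z_{t_0}$, form at most two connected sets. Each has diameter at most $2\eta$, so it comes closer than $4\eta$ to at most one of our three points. Hence one of the three points has distance at least $4\eta$ from both sets.

We rotate the sphere so that this point becomes $\infty$. Then $P$ is planar, and both sets lie in
$$\Delta=\{|z|\le R\},\qquad R=\cot2\eta .$$
We denote the Euclidean radius of $B_v$ by $s_v$. Note that $r_v\le2s_v$.

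### 4.2. The polygon of contact points

For admissible $t$, let $\Gamma_t$ be the closed Euclidean polygon through the contact points of $P$ along the positively oriented cycle $Z_t$. It may intersect itself. Its signed area $\operatorname{area}(\Gamma_t)$ is the integral of its winding number.

**Lemma 4.3.** *The interstices of $P|_{K_t}$ and the discs $B_v$ with $v\in K_t\setminus Z_t$ lie in the convex hull of $\Gamma_t$. Furthermore,*
$$\pi\sum_{v\in K_t\setminus Z_t}s_v^2\le\operatorname{area}(\Gamma_t).$$

*Proof.* For $v\in Z_t$, the sides of the interstices of $K_t$ along $B_v$ form an arc, which may wind several times around $B_v$. Traverse it counterclockwise and close it up by the side of $\Gamma_t$ in $B_v$. The resulting loop $\gamma_v$ consists of full positive turns and the boundary of a circular segment. Its winding numbers are therefore nonnegative.

The positively oriented boundary of an interstice $I$ runs clockwise along the adjacent discs. This gives the identity of $1$-cycles
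$$\Gamma_t=\sum_I\partial I+\sum_{v\in K_t\setminus Z_t}n_v\,\partial B_v+\sum_{v\in Z_t}\gamma_v .$$
So at almost every point, the winding number of $\Gamma_t$ is at least the number of interstices and interior discs which contain that point. The winding number vanishes outside the convex hull, and both claims follow. ∎

By Lemmas 2.2 and 4.3, the following holds for all admissible $t\le t_0$:
$$\Delta\text{ contains }\Gamma_t,\text{ all interstices of }P|_{K_t},\text{ and all }B_v\text{ with }v\in K_t\setminus X.\tag{7}$$

### 4.3. The linear estimate

*Proof of Theorem 4.1(ii).* We show that the range of $P|_{K_{t_0}}$ misses a disc $Q$ of spherical radius $\varepsilon=\varepsilon(E)>0$. This suffices. Indeed, the hyperbolic metric of $\widehat{\mathbb C}\setminus Q$ is at least a constant $c(\varepsilon)$ times the spherical metric, so Lemma 2.4 gives $r_o\le C\rho/t_0$.

If $E$ is a full circle, the claim holds because the range is connected. Otherwise $E$ is not contained in any circle. By (7), the range lies in $\Delta\cup B\cup B'$, where $B$ and $B'$ are discs disjoint from $E$.

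Suppose that no $\varepsilon$ exists. Then there is a sequence of such unions which becomes dense in the sphere. We may assume that the same point of $E$ has been rotated to $\infty$ each time, and that the two discs converge. Their limits are discs or points, because the complements contain three fixed points. The limits cover the exterior of $\Delta$, and their interiors miss $E$.

In particular, neither interior contains $\infty$. So the limits are two half-planes whose union is $\mathbb C$. The finite points outside both interiors then lie on one line. Thus $E$ lies on a circle, a contradiction. ∎

### 4.4. The square root estimate

*Proof of Theorem 4.1(i).* In this proof $C$ denotes constants which depend only on our three points, and
$$\delta(t)=\sum_{v\in Z_t\setminus X}s_v .$$
If $|X|=2$, let $d$ be the larger of the distances from $0$ to the two discs $D_u$, $u\in X$. If $|X|\le1$, let $d=t_0$. In both cases $\rho\le d\le t_0$.

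*Step 1. The discs $B_v$ with $v\notin X$ and $D_v\cap\{|z|\le d\}\ne\emptyset$ lie in a strip of width $\sigma=C\sqrt d$.*

For $d>t_0^2/4$ this follows from (7). So let $d\le t_0^2/4$, which forces $|X|=2$. Put $T=\sqrt d$, so that $d<T\le t_0/2$.

For $u\in X$, the disc $D_u$ contains a disc of radius $t_0$ at distance at most $d$ from the origin. After a rotation it therefore contains
$$\{|z|\le2T,\ \operatorname{Re}z\ge d+2T^2/t_0\}.$$
The two discs $D_u$ have disjoint interiors. So they cover all of $\{|z|\le2T\}$ except for a set of area at most $8T(d+2T^2/t_0)\le CT^3$. In the notation of Lemma 2.3, this means
$$\mu\le C\sqrt d .$$

For admissible $t\in[T,2T]$, both vertices of $X$ lie on $Z_t$. The polygon $\Gamma_t\subset\Delta$ consists of the two corresponding sides and two connecting paths of total length at most $2\delta(t)$. The two sides are traversed in opposite directions, and their endpoints are pairwise within $2\delta(t)$ of each other. Their contributions to the area integral $\frac12\oint(x\,dy-y\,dx)$ therefore cancel up to $C\delta(t)$. Hence $\operatorname{area}(\Gamma_t)\le C\delta(t)$.

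We also have $s_v\le R$ for $v\in Z_t\setminus X$. Together with Lemma 4.3, this gives
$$\sum_{v\in K_t\setminus X}s_v^2\le C\delta(t).$$
By Lemma 2.3(b), there is an admissible $t\in[T,2T]$ with $\delta(t)\le C\sqrt d$.

For this $t$, the polygon $\Gamma_t$ lies within $2\delta(t)$ of a line through one of the two distinguished sides. By Lemma 4.3, so do the interior discs of $P|_{K_t}$. The discs of $Z_t\setminus X$ meet $\Gamma_t$, so they lie within $4\delta(t)$ of this line. This completes Step 1.

If $d\le4\rho$, we get $s_o\le\sigma\le C\sqrt\rho$ and are done. Assume from now on that $d>4\rho$.

*Step 2. There is an admissible $t\in[d/2,d]$ with $\delta(t)\le54\pi\sigma$.*

For admissible $t$ in this interval, $Z_t$ contains at most one vertex of $X$. So every vertex of $\Gamma_t$ lies on one of the discs from Step 1, and $\Gamma_t$ lies in the strip. All sides of $\Gamma_t$ but one have total length at most $2\delta(t)$. Hence $\Gamma_t$ has length at most $4\delta(t)$, and $\operatorname{area}(\Gamma_t)\le4\sigma\delta(t)$.

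Since $s_v\le\sigma$ on $Z_t\setminus X$, Lemma 4.3 gives
$$\sum_{v\in K_t\setminus X}s_v^2\le3\sigma\,\delta(t).$$
Now apply Lemma 2.3(b) with $\kappa=3\sigma$ and $\mu\le3\pi$.

*Step 3. Conclusion.*

Fix $t$ as in Step 2 and put $\sigma'=216\pi\sigma$. Let $z_0$ be a vertex of $\Gamma_t$. If $Z_t$ contains a vertex $u\in X$, we choose $z_0$ on $\partial B_u$. By Lemma 4.3, all interstices of $P|_{K_t}$ and all its discs other than $B_u$ lie within $4\delta(t)\le\sigma'$ of $z_0$.

Choose $z_1$ with $|z_1-z_0|=3\sigma'$, on the outer normal of $B_u$ at $z_0$ if $u$ is present. Then the range of $P|_{K_t}$ lies in the open disc
$$U=\widehat{\mathbb C}\setminus\{|z-z_1|\le\sigma'\}.$$
On $B_o$, the hyperbolic density of $U$ satisfies
$$\frac{2\sigma'}{|z-z_1|^2-\sigma'^2}\ge\frac2{15\sigma'} .$$
Since $B_o$ is hyperbolically convex, its hyperbolic radius is at least $2s_o/(15\sigma')$. We also have $\rho/t\le2\rho/d<1/2$. So Lemma 2.4 gives
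$$s_o\le C\,\frac{\sigma\rho}{d}\le C\,\frac{\rho}{\sqrt d}\le C\sqrt\rho .\qquad∎$$

### 4.5. Extremal examples

*Proof of Theorem 4.1(iii).* A fixed Möbius transformation changes the spherical radii of small discs by a bounded factor. So we may assume that $E$ lies on the unit circle and misses the arc $\{|\arg z|<\theta\}$, where $0<\theta\le1$.

Let $K_N$ have the vertices $-N,\dots,N$ and $u_+,u_-$, and the faces $\{u_\pm,j,j+1\}$ for $-N\le j<N$. Let $o$ be the vertex $0$. Put $\varphi=\theta/(2N+2)$ and $w=\sin\varphi$, and define
$$B_{u_-}=\{|z|\le1-w\},\qquad B_{u_+}=\{|z|\ge1+w\}\cup\{\infty\},\qquad B_j=\{|z-e^{2ij\varphi}|\le w\}.$$
Orient $K_N$ so that the interstices are the small triangles between consecutive discs of the chain. This is a univalent packing. Its range meets the unit circle only where $|\arg z|\le(2N+1)\varphi<\theta$. So it omits $E$, and $r_o\ge c/N$.

It remains to estimate $\rho=\rho(K_N,o)$. The map $j\mapsto-j$, $u_\pm\mapsto u_\mp$ is an orientation preserving involution of $K_N$ which fixes $o$. By uniqueness, the maximal packing is symmetric under $z\mapsto-z$. So we may assume that $D_{u_+}$ and $D_{u_-}$ have the diameters $[\rho,1]$ and $[-1,-\rho]$.

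A Möbius transformation takes the complement of these two discs to an annulus $\{1-w'<|z|<1+w'\}$. Comparing the cross-ratios of the four boundary points on the line of symmetry, we find
$$\frac{w'^2}{1-w'^2}=\frac{4\rho}{(1-\rho)^2},\qquad\text{that is,}\qquad w'=\frac{2\sqrt\rho}{1+\rho}\ge\sqrt\rho .$$
The images of the $2N+1$ discs $D_j$ have radius $w'$, centers on the unit circle and disjoint interiors. Hence $(2N+1)w'\le\pi$. Thus $\sqrt\rho\le\pi/(2N+1)$, which proves the claim. ∎

For planar packings, the quotient $s_o/\rho$ corresponds to $|f'(0)|$. Koebe's theorem would suggest that the range of a univalent planar packing contains the disc of radius $c\,s_o/\rho$ concentric with $B_o$.

**Corollary 4.4.** *There is no constant $c>0$ for which this holds for all finite triangulations of the disc.*

*Proof.* Take the above examples with $\theta=1$ and apply $z\mapsto(z-1)/(z+1)$. The resulting packings are planar and univalent, and they omit the point $i$. The disc $B_o$ contains $0$ and has radius comparable to $1/N$. Since $\rho\le\pi^2/(2N+1)^2$, the quotient $s_o/\rho$ tends to infinity. ∎

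## 5. Concluding remarks

**The role of circles.** In the classical theory, the position of the omitted values only affects the constant in Landau's theorem. For packings it affects the exponent. The reason is that two discs can fill almost the whole sphere while avoiding a circle. In the examples of Subsection 4.5, two vertices of large degree are enough to exploit this, and all other degrees are at most four.

**Constants and islands.** We have made no attempt to optimize the constants in Theorem 4.1. The theorem also concerns omitted values only. Its proof uses an omitted point in order to pass to winding numbers in the plane, so it does not give a corresponding estimate for packings which merely have no simple islands over five domains.

## References

[1] L. V. Ahlfors, *Zur Theorie der Überlagerungsflächen*, Acta Math. **65** (1935).

[2] A. F. Beardon, T. Dubejko and K. Stephenson, *Spiral hexagonal circle packings in the plane*, Geom. Dedicata **49** (1994).

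[3] A. F. Beardon and K. Stephenson, *The uniformization theorem for circle packings*, Indiana Univ. Math. J. **39** (1990).

[4] A. F. Beardon and K. Stephenson, *The Schwarz–Pick lemma for circle packings*, Illinois J. Math. **35** (1991).

[5] K. Callahan and B. Rodin, *Circle packing immersions form regularly exhaustible surfaces*, Complex Variables Theory Appl. **21** (1993).

[6] T. Dubejko and K. Stephenson, *The branched Schwarz lemma: a classical result via circle packing*, Michigan Math. J. **42** (1995).

[7] W. K. Hayman, *Meromorphic functions*, Clarendon Press, Oxford, 1964.

[8] Z.-X. He and O. Schramm, *Fixed points, Koebe uniformization and circle packings*, Ann. of Math. **137** (1993).

[9] Z.-X. He and O. Schramm, *Hyperbolic and parabolic packings*, Discrete Comput. Geom. **14** (1995).

[11] B. Rodin, *Schwarz's lemma for circle packings*, Invent. Math. **89** (1987).

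[12] B. Rodin and D. Sullivan, *The convergence of circle packings to the Riemann mapping*, J. Differential Geom. **26** (1987).

[13] K. Stephenson, *Introduction to circle packing: the theory of discrete analytic functions*, Cambridge University Press, 2005.
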